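\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prpn}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ue}{u_{\epsilon}}
\DeclareMathOperator{\tr}{tr}

\title{On the Regularity of the Impulse Control Problem\\ for Jump Diffusions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayraktar, Emmerling and Menaldi \cite{BEM} showed that the value function of impulse control for a non-degenerate jump diffusion lies in $W^{2,p}_{\mathrm{loc}}(\R^n)$ for all $1<p<\infty$, even when the jumps have infinite variation. We give a short proof, which deletes the smallest jumps and applies one interior estimate to the value function and to its first derivatives. It does not require a semiconcave running cost, differentiable coefficients or invertible jump maps.
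\end{abstract}

\section{Introduction}
This paper concerns the smoothness of the optimal cost when a jump diffusion in $\R^n$ is steered by impulses. Between interventions the state follows
\begin{equation}\label{sde}
\dd X_t=\tilde b(X_{t-})\,\dd t+\sigma(X_{t-})\,\dd W_t+\int_{\R^l}j(X_{t-},z)\,\tilde N(\dd t,\dd z),\qquad X_0=x.
\end{equation}
The noise consists of a Brownian motion $W$ in $\R^d$ and an independent Poisson random measure $N$, whose L\'evy measure $\nu$ may be infinite; $\tilde N$ is the compensated measure. An admissible policy $V$ is an increasing sequence of stopping times $\tau_i\to\infty$ of the augmented filtration $(\mathcal F_t)$ of $(W,N)$, together with $\mathcal F_{\tau_i}$-measurable vectors $\xi_i$. At time $\tau_i$ the state is displaced by $\xi_i$. The cost of a policy and the value function are
\begin{equation}\label{vf}
J_x[V]:=\E_x\Big[\int_0^\infty e^{-rt}f(X_t)\,\dd t+\sum_i e^{-r\tau_i}B(\xi_i)\Big],\qquad u(x):=\inf_V J_x[V].
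\end{equation}
Dynamic programming leads to the quasi-variational inequality
\begin{equation}\label{QVI}\tag{QVI}
\max\{-\mathcal Lu+ru-f,\ u-\M u\}=0\quad\text{in }\R^n,
\end{equation}
in which, with $a:=\frac12\sigma\sigma^T$ and $\Delta_zv(x):=v(x+j(x,z))-v(x)$,
\begin{align*}
\M v(x)&:=\inf_{\xi\in\R^n}\{v(x+\xi)+B(\xi)\},\\
\mathcal Lv&:=\tr(a\nabla^2v)+\tilde b\cdot\nabla v+\int_{\R^l}(\Delta_zv-j\cdot\nabla v)\,\nu(\dd z).
\end{align*}

The theory of such inequalities goes back to Bensoussan and Lions \cite{BL}, and the value function for jump diffusions was characterized in \cite{M}, \cite{OS}, \cite{S}. For diffusions in a bounded domain, Caffarelli and Friedman \cite{CF} derived regularity from the semiconcavity of the obstacle $\M u$; see also \cite{J}. On the whole space, $W^{2,p}_{\mathrm{loc}}$-regularity is due to Guo and Wu \cite{GW} for diffusions and to Davis, Guo and Wu \cite{DGW} for jumps of finite variation (see \cite{CG} for a finite horizon). These proofs exploit the fact that an optimal impulse lands in the continuation region $\mathcal C:=\{u<\M u\}$, where $u$ is $C^2$. They then solve an obstacle problem on a bounded domain.

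For jumps of infinite variation that last step meets a singularity at the boundary, as explained in \cite[Section 5.1]{BEM}. The main result of that paper, \cite[Theorem 5.1]{BEM}, is therefore proved by another route. A martingale form of \eqref{QVI} is converted into a distributional one with the help of the adjoint of the jump operator. Semiconcavity of $u$ is derived from second order estimates for the stochastic flow. A mollification argument then bounds the distribution $\mathcal Lu$, and a local $L^p$ estimate, obtained by iteration, concludes.

We show that the adjoint, the distributional formulation, the second order flow estimates and the iteration can all be omitted, and that no obstacle problem has to be solved. Delete the jumps of size at most $\epsilon$, and let $\ue$ and $\mathcal L^\epsilon$ be the new value function and generator. An interior estimate, applied to $\ue$ and then to $\nabla\ue$, bounds $\nabla^2\ue$ at the points where optimal impulses land. Consequently, at each point of the action region a paraboloid of controlled opening touches $\ue$ from above, and it stays above $\ue$ on all of $\R^n$. On a paraboloid the jump operator sees only the second moment of the jumps, so their variation plays no role. This gives
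\begin{equation}\label{LS}
0\le \mathcal L^\epsilon\ue-r\ue+f\le M
\end{equation}
on each ball, with $M$ independent of $\epsilon$. A third use of the same interior estimate proves the theorem.

Several ingredients are borrowed. Truncation followed by a weak limit is used in \cite[Section 4]{BEM}, but only inside $\mathcal C$. The transfer of a one-sided bound along an optimal impulse comes from \cite{GW}, \cite{DGW}. Absorbing the small jumps into the diffusion is standard (see \cite{GM}, \cite{BX}, \cite{BEM}), and \eqref{LS} is an inequality of Lewy--Stampacchia type \cite{LS}. What we add is that the transfer can be made uniform in $\epsilon$, so that truncation alone settles the problem on the whole space. No regularity theorem for control problems or for nonlocal equations is quoted. We rely on the viscosity characterization of the truncated problem and on three textbook facts about elliptic differential operators.

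Section~\ref{assumptions} lists the assumptions, and Section~\ref{technical} introduces the truncation and the linear estimates. Section~\ref{continuation} treats the continuation region. The main result, Theorem~\ref{thm:main}, is in Section~\ref{wholespace}. The technical results of Section~\ref{technical} are proved in the Appendix.

\section{Assumptions}\label{assumptions}
Vectors and matrices carry the Euclidean norm, and $B_\rho(y)$ is the open ball with center $y$ and radius $\rho$. The following conditions are in force throughout, for all $x,y\in\R^n$ and $z\in\R^l$.

\medskip\noindent\emph{Coefficients and running cost:} We have $f\ge0$ and, for some positive constants,
\begin{equation}\label{A1}\tag{A1}
\abs{\tilde b(x)-\tilde b(y)}\le C_{\tilde b}\abs{x-y},\quad
\abs{\sigma(x)-\sigma(y)}\le C_\sigma\abs{x-y},\quad
\abs{f(x)-f(y)}\le C_f\abs{x-y}.
\end{equation}

\noindent\emph{Jumps:} The amplitude $j$ is measurable, and there are $j_0,C_j\in L^2(\R^l,\nu)$ with
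\begin{equation}\label{A2}\tag{A2}
\abs{j(x,z)}\le j_0(z),\qquad \abs{j(x,z)-j(y,z)}\le C_j(z)\abs{x-y}.
\end{equation}

\noindent\emph{Ellipticity:} For some $\lambda>0$,
\begin{equation}\label{A3}\tag{A3}
\xi\cdot a(x)\xi\ge\lambda\abs{\xi}^2,\qquad \xi\in\R^n.
\end{equation}

\noindent\emph{Transaction cost:} The function $B:\R^n\to\R$ is lower semicontinuous, continuous away from $0$, and
\begin{equation}\label{A4}\tag{A4}
\inf B=K>0,\qquad \lim_{\abs\xi\to\infty}B(\xi)=\infty,\qquad B(\xi)+B(\xi')\ge B(\xi+\xi')+K .
\end{equation}

\noindent\emph{Discount rate:} The rate is large in the sense that
\begin{equation}\label{A5}\tag{A5}
r>\beta:=2C_{\tilde b}+C_\sigma^2+\int_{\R^l}C_j^2\,\dd\nu .
\end{equation}

These conditions follow from (H1), (H3), (H5), (H8) and (H9) of \cite{BEM}, together with the requirement there that $r$ be sufficiently large; in particular (H5) gives $j_0\in L^2(\nu)$ for every order $\gamma\in[1,2]$. We do not use the hypotheses (H2), (H4), (H6), (H7) of \cite{BEM}, nor the condition $C_j\in L^1(\nu)\cap L^4(\nu)$. For example, with $n=l=1$, the choice $j(x,z)=z\sin x$ and $\nu(\dd z)=\abs z^{-5/2}\mathbf 1_{\{0<\abs z<1\}}\dd z$ satisfies \eqref{A2} but admits no integrable $C_j$.

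\section{Truncation and Technical Estimates}\label{technical}
This section reduces the problem to one with jumps of finite intensity and collects the linear estimates. Fix $p\in(n,\infty)$. We measure the size of a jump by
\[
m(z):=\max\{j_0(z),C_j(z)\},\qquad\text{and put}\quad \omega(\eta):=\int_{\{m\le\eta\}}m^2\,\dd\nu .
\]
Since $m\in L^2(\nu)$, we have $\omega(\eta)\to0$ as $\eta\downarrow0$, and $\int_{\{m>\eta\}}(1+m)\,\dd\nu<\infty$ for each $\eta>0$.

For $\epsilon>0$, let $\ue$ and $\mathcal L^\epsilon$ be obtained from $u$ and $\mathcal L$ by replacing $j$ with $j^\epsilon:=j\mathbf 1_{\{m>\epsilon\}}$. The class of admissible policies is unchanged. Set $\mathcal C_\epsilon:=\{\ue<\M\ue\}$.

\begin{lem}\label{lip}
The functions $\ue$ and $\M\ue$ are nonnegative and Lipschitz with constant $C_u:=C_f/(r-\beta/2)$. Moreover, $\sup_{\R^n}\abs{\ue-u}\le C\omega(\epsilon)^{1/2}$ with $C$ independent of $\epsilon$. In particular, $\ue$ is locally bounded, uniformly in $\epsilon$.
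\end{lem}

This is Gronwall's inequality; the details are in the Appendix. Next we split the remaining jumps at a level $\eta\ge\epsilon$ and regard the large ones as data. Suppressing the dependence on $\epsilon$, write
\begin{align*}
A_\eta v&:=\tr(a\nabla^2v)+b_\eta\cdot\nabla v+I_\eta v,
& b_\eta&:=\tilde b-\int_{\{m>\eta\}}j\,\dd\nu,\\
I_\eta v&:=\int_{\{\epsilon<m\le\eta\}}(\Delta_zv-j\cdot\nabla v)\,\dd\nu,
& g_\eta&:=r\ue-f-\int_{\{m>\eta\}}\Delta_z\ue\,\dd\nu .
\end{align*}
On any open set where $\ue$ is of class $W^{2,p}_{\mathrm{loc}}$ we then have
\begin{equation}\label{split}
F_\epsilon:=\mathcal L^\epsilon\ue-r\ue+f=A_\eta\ue-g_\eta\qquad\text{for every }\eta\ge\epsilon .
\end{equation}
The function $\Delta_z\ue$ is bounded by $C_um(z)$ and has Lipschitz constant at most $C_u(2+m(z))$. Hence
\begin{equation}\label{data}
\text{for fixed $\eta$, the functions $b_\eta$, $g_\eta$ are Lipschitz and locally bounded, uniformly in $\epsilon\le\eta$.}
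\end{equation}

The choice $\eta=\epsilon$ is special, because $I_\epsilon=0$ and $A_\epsilon$ is a differential operator. For such an operator $L$, recall that $Lv\ge g$ (resp.\ $Lv\le g$) holds \emph{in the viscosity sense} in $U$ if $L\varphi(x)\ge g(x)$ (resp.\ $L\varphi(x)\le g(x)$) whenever $\varphi$ is $C^2$ near $x\in U$ and $v-\varphi$ has a local maximum (resp.\ minimum) at $x$. The one result that we quote from control theory is the dynamic programming equation for the truncated problem.

\begin{prpn}[{\cite{OS}, \cite{S}, in the form of \cite[Sections 3--4]{DGW}}]\label{visc}
For each $\epsilon>0$ we have $\ue\le\M\ue$ and, in the viscosity sense,
\[
A_\epsilon\ue\ge g_\epsilon\ \text{ in }\R^n,\qquad A_\epsilon\ue\le g_\epsilon\ \text{ in }\mathcal C_\epsilon .
\]
\end{prpn}

The two viscosity inequalities are the corollary that closes Section 4 of \cite{DGW}. Its hypotheses are \eqref{A1}, \eqref{A3}--\eqref{A5}, and that the jump amplitude be $\nu$-integrable for each $x$, with a Lipschitz constant in $L^1(\nu)\cap L^2(\nu)$. The amplitude $j^\epsilon$ qualifies, since $m\mathbf 1_{\{m>\epsilon\}}\in L^1(\nu)\cap L^2(\nu)$.

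The next lemma turns viscosity inequalities into pointwise ones without changing the constant $M$. Statements of this kind are well known (compare \cite{I}). The Appendix gives a direct proof by Yosida's resolvent approximation.

\begin{lem}\label{strong}
Let $U$ be a ball, let $b,g,v$ be Lipschitz on $\overline U$, and let $L:=\tr(a\nabla^2)+b\cdot\nabla$. Suppose that $g\le Lv\le g+M$ in the viscosity sense in $U$, for a constant $M\ge0$. Then $v\in W^{2,p}_{\mathrm{loc}}(U)$ and both inequalities hold almost everywhere. If $M=0$, then $v\in W^{3,p}_{\mathrm{loc}}(U)$.
\end{lem}

Bounds that are uniform in $\epsilon$ come from a small but fixed $\eta$. They rest on the following two results, also proved in the Appendix. Here $B_\rho,B_{2\rho},B_{3\rho}$ are balls with a common center $y$.

\begin{lem}[Small jumps]\label{shift}
If $m(z)\le\min\{\rho,\frac12\}$ and $v\in W^{2,p}(B_{3\rho})$, then
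\[
\norm{\Delta_zv}_{L^p(B_{2\rho})}\le2m(z)\norm{\nabla v}_{L^p(B_{3\rho})},\qquad
\norm{\Delta_zv-j\cdot\nabla v}_{L^p(B_{2\rho})}\le m(z)^2\norm{\nabla^2v}_{L^p(B_{3\rho})}.
\]
\end{lem}

\begin{prpn}[Interior estimate]\label{interior}
Given $R,\rho>0$, there are $0<\eta\le\min\{\rho,\frac12\}$ and $C$ such that, for all $\epsilon\le\eta$, $\abs y\le R$ and $v\in W^{2,p}(B_{3\rho})$,
\begin{equation}\label{est}
\norm v_{W^{2,p}(B_\rho)}\le C\big(\norm{A_\eta v}_{L^p(B_{2\rho})}+\norm v_{W^{1,p}(B_{3\rho})}\big).
\end{equation}
\end{prpn}

Taking $v=\ue$ and using \eqref{split}, \eqref{data} and Lemma~\ref{lip}, we find for the same $\epsilon$ and $y$ that
\begin{equation}\label{estu}
\ue\in W^{2,p}(B_{3\rho})\quad\Longrightarrow\quad
\norm{\ue}_{W^{2,p}(B_\rho)}\le C\big(1+\norm{F_\epsilon}_{L^\infty(B_{2\rho})}\big).
\end{equation}
Here and in the next two sections, $C$ denotes constants that do not depend on $\epsilon$ or $y$.

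\section{Regularity in the Continuation Region}\label{continuation}
In $\mathcal C_\epsilon$ the function $\ue$ solves a linear equation with Lipschitz data. Differentiating that equation once gives a pointwise bound on the Hessian.

\begin{prpn}\label{C2}
Given $R,\rho>0$, there are $\epsilon_0>0$ and $C$ with the following property. If $\epsilon\le\epsilon_0$, $\abs y\le R$ and $B_{10\rho}(y)\subset\mathcal C_\epsilon$, then $\ue\in C^2(B_\rho(y))$ and $\abs{\nabla^2\ue}\le C$ in $B_\rho(y)$.
\end{prpn}

\begin{proof}
All balls are centered at $y$. By Proposition~\ref{visc} and Lemma~\ref{strong} with $M=0$, we have $\ue\in W^{3,p}(B_{9\rho})\subset C^2(\overline{B_{9\rho}})$ and $F_\epsilon=0$ in $B_{9\rho}$. For small $\epsilon$, estimate \eqref{estu} with $3\rho$ in place of $\rho$ gives
\begin{equation}\label{first}
\norm{\ue}_{W^{2,p}(B_{3\rho})}\le C .
\end{equation}
Now let $\eta$ be given by Proposition~\ref{interior} for $(R,\rho)$, and let $\epsilon\le\eta$. The integrand of $I_\eta\ue$ is Lipschitz on $B_{2\rho}$, uniformly in $z$, and it is integrated over a set of finite measure. We may therefore differentiate the equation $A_\eta\ue=g_\eta$ in $x_i$. Almost everywhere in $B_{2\rho}$,
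\[
A_\eta(\partial_i\ue)=\partial_ig_\eta-\tr(\partial_ia\,\nabla^2\ue)-\partial_ib_\eta\cdot\nabla\ue
-\int_{\{\epsilon<m\le\eta\}}\partial_ij\cdot\Delta_z(\nabla\ue)\,\dd\nu .
\]
The first three terms on the right are bounded in $L^p(B_{2\rho})$ by \eqref{data}, \eqref{first} and the local Lipschitz continuity of $a$. Since $\abs{\partial_ij}\le m$, Lemma~\ref{shift} bounds the $L^p(B_{2\rho})$ norm of the integral by $C\omega(\eta)\norm{\nabla^2\ue}_{L^p(B_{3\rho})}\le C$. Thus \eqref{est} with $v=\partial_i\ue$, together with \eqref{first}, yields $\norm{\ue}_{W^{3,p}(B_\rho)}\le C$. As $p>n$, the Sobolev embedding finishes the proof.
\end{proof}

\section{Regularity in $\R^n$}\label{wholespace}
We now carry the bound of Proposition~\ref{C2} into the action region. The result contains \cite[Theorem 5.1]{BEM}.

\begin{thm}\label{thm:main}
Under \eqref{A1}--\eqref{A5}, the value function $u$ belongs to $W^{2,p}(\mathcal O)$ for every bounded open set $\mathcal O\subset\R^n$ and every $1<p<\infty$.
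\end{thm}

\begin{proof}
It suffices to treat $p>n$ and $\mathcal O=B_R(0)$. Put $U:=B_{4R}(0)$.

\smallskip
\emph{Step 1: an optimal impulse lands well inside $\mathcal C_\epsilon$.}
Let $x\in U\setminus\mathcal C_\epsilon$. Since $\ue\ge0$ is continuous, and $B$ is lower semicontinuous and tends to infinity, there is a point $y=x+\xi$ with
\begin{equation}\label{opt}
\ue(x)=\M\ue(x)=\ue(y)+B(\xi).
\end{equation}
We have $B(\xi)\le\ue(x)\le C$, so $\abs y\le R'$ for some $R'$ independent of $x$ and $\epsilon$. By \eqref{A4}, for every $\xi'$,
\[
\ue(y+\xi')+B(\xi')\ge\ue(x+\xi+\xi')+B(\xi+\xi')-B(\xi)+K\ge\M\ue(x)-B(\xi)+K .
\]
The right side equals $\ue(y)+K$, so $\M\ue(y)-\ue(y)\ge K$. The function $\M\ue-\ue$ has Lipschitz constant at most $2C_u$. Hence $B_{10\rho}(y)\subset\mathcal C_\epsilon$ for $\rho:=K/(20C_u)$.

\smallskip
\emph{Step 2: a paraboloid lies above $\ue$.}
From now on $\epsilon$ is so small that Proposition~\ref{C2} applies with $(R',\rho)$. Let $q:=\nabla\ue(y)$, so that $\abs q\le C_u$. There is $\Lambda>0$, independent of $x$ and $\epsilon$, such that
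\begin{equation}\label{parab}
\ue(x+h)-\ue(x)\le\ue(y+h)-\ue(y)\le q\cdot h+\Lambda\abs h^2\qquad\text{for all }h\in\R^n .
\end{equation}
The first inequality follows from $\ue(x+h)\le\M\ue(x+h)\le\ue(y+h)+B(\xi)$ and \eqref{opt}. For $\abs h<\rho$, the second follows from Proposition~\ref{C2} and Taylor's formula. For $\abs h\ge\rho$ it holds because $\ue(y+h)-\ue(y)-q\cdot h\le2C_u\abs h\le2C_u\abs h^2/\rho$.

\smallskip
\emph{Step 3: the generator is bounded.}
Suppose that $\varphi$ is $C^2$ near $x$ and that $\ue-\varphi$ has a local minimum at $x$. Then \eqref{parab} forces $\nabla\varphi(x)=q$ and $\nabla^2\varphi(x)\le2\Lambda\,\mathrm{Id}$. Using \eqref{parab} again with $h=j(x,z)$, we obtain at the point $x$
\begin{align*}
A_\epsilon\varphi-g_\epsilon
&=\tr(a\nabla^2\varphi)+\tilde b\cdot q+\int_{\{m>\epsilon\}}(\Delta_z\ue-j\cdot q)\,\dd\nu-r\ue+f\\
&\le\sup_U\big(2\Lambda\tr a+C_u\abs{\tilde b}+f\big)+\Lambda\int_{\R^l}m^2\,\dd\nu=:M .
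\end{align*}
The constant $M$ does not depend on $\epsilon$. This covers every $x\in U\setminus\mathcal C_\epsilon$. Proposition~\ref{visc} supplies the upper bound at points of $\mathcal C_\epsilon$ and the lower bound everywhere, so
\[
g_\epsilon\le A_\epsilon\ue\le g_\epsilon+M\quad\text{in the viscosity sense in }U .
\]
By Lemma~\ref{strong} and \eqref{split}, $\ue\in W^{2,p}_{\mathrm{loc}}(U)$ and $0\le F_\epsilon\le M$ almost everywhere in $U$.

\smallskip
\emph{Step 4: passage to the limit.}
Estimate \eqref{estu}, with center $0$ and radius $R$, now gives $\norm{\ue}_{W^{2,p}(\mathcal O)}\le C(1+M)$ for all small $\epsilon$. Along a sequence $\epsilon\downarrow0$ the functions $\ue$ converge weakly in $W^{2,p}(\mathcal O)$, and by Lemma~\ref{lip} the limit is $u$.
\end{proof}

\appendix
\section{Proofs of the technical results}
We use three facts from \cite{GT}. Let $U$ be a ball and $L=\tr(a\nabla^2)+b\cdot\nabla$, where $a$ and $b$ are Lipschitz on $\overline U$ and $a$ satisfies \eqref{A3}.
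\begin{itemize}
\item[(E1)] If $k\ge0$ and $h$ is Lipschitz on $\overline U$, then $Lw-kw=h$ has a solution $w\in C^2(U)\cap C(\overline U)$ with any prescribed continuous boundary values \cite[Theorem 6.13]{GT}.
\item[(E2)] For $U'\Subset U$ there is $C$ such that $\norm w_{W^{2,p}(U')}\le C(\norm{Lw}_{L^p(U)}+\norm w_{L^p(U)})$ for all $w\in W^{2,p}_{\mathrm{loc}}(U)\cap L^p(U)$ \cite[Theorem 9.11]{GT}.
\item[(E3)] If $w\in W^{2,p}_{\mathrm{loc}}(U)$ and $Lw\in W^{1,p}_{\mathrm{loc}}(U)$, then $w\in W^{3,p}_{\mathrm{loc}}(U)$ \cite[Theorem 9.19]{GT}.
\end{itemize}

\subsubsection*{Proof of Lemma~\ref{lip}}
Since $r>\beta$, we have $2x\cdot\tilde b(x)+\abs{\sigma(x)}^2+\int j_0^2\,\dd\nu\le r\abs x^2+C$. By It\^o's formula the uncontrolled process, with amplitude $j$ or $j^\epsilon$, satisfies $\E\abs{X_t}^2\le C(1+\abs x^2)e^{rt}$. The policy $\tau_i=i$, $\xi_i=0$ therefore has finite cost, so $u$ and $\ue$ are finite. They are clearly nonnegative.

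Run two processes under the same policy: $X$ from $x$ with amplitude $j^\epsilon$, and $X'$ from $x'$ with amplitude $\hat\jmath\in\{j^\epsilon,j\}$. Put $\kappa:=0$ in the first case and $\kappa:=\omega(\epsilon)$ in the second. The impulses cancel in $Y:=X-X'$. Splitting the integral at $m=\epsilon$ gives
\[
\int_{\R^l}\abs{j^\epsilon(X_t,z)-\hat\jmath(X'_t,z)}^2\,\nu(\dd z)\le\abs{Y_t}^2\int_{\R^l}C_j^2\,\dd\nu+\kappa .
\]
By It\^o's formula the drift of $\abs{Y_t}^2$ is thus at most $\beta\abs{Y_t}^2+\kappa$. Localization and Gronwall's inequality yield $\E\abs{Y_t}^2\le(\abs{x-x'}^2+\kappa t)e^{\beta t}$. The transaction costs of the two processes agree, so each total cost exceeds the other by at most
\[
C_f\int_0^\infty e^{-rt}\,\E\abs{Y_t}\,\dd t\le C_u\abs{x-x'}+C\sqrt\kappa .
\]
Taking infima over policies gives the Lipschitz bound for $\ue$ in the first case and the bound for $\ue-u$ in the second. Finally, $\M\ue$ is an infimum of nonnegative functions with Lipschitz constant $C_u$. \qed

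\subsubsection*{Proof of Lemma~\ref{strong}}
For $k\ge1$, (E1) provides $w_k\in C^2(U)\cap C(\overline U)$ with
\[
Lw_k-g=k(w_k-v)\ \text{ in }U,\qquad w_k=v\ \text{ on }\partial U .
\]
We use $w_k$ as a test function. A positive maximum of $v-w_k$ would be attained in $U$, and there $k(w_k-v)=Lw_k-g\ge0$, which is absurd. A negative minimum of $v-w_k$ is also attained in $U$, and there $k(w_k-v)=Lw_k-g\le M$. Therefore
\[
0\le k(w_k-v)=Lw_k-g\le M\quad\text{throughout }U .
\]
It follows that $w_k\to v$ uniformly and, by (E2), that $(w_k)$ is bounded in $W^{2,p}(U')$ for each $U'\Subset U$. So $w_k\to v$ weakly in $W^{2,p}(U')$, and the inequalities $g\le Lw_k\le g+M$ pass to the limit. If $M=0$, then $Lv=g$ is Lipschitz and (E3) applies. \qed

\subsubsection*{Proof of Lemma~\ref{shift}}
For $0\le\theta\le1$, the map $T_\theta x:=x+\theta j(x,z)$ sends $B_{2\rho}$ into $B_{3\rho}$ and satisfies $\abs{T_\theta x-T_\theta x'}\ge\frac12\abs{x-x'}$. Its inverse therefore enlarges Lebesgue measure by a factor of at most $2^n\le2^p$, which gives $\norm{h\circ T_\theta}_{L^p(B_{2\rho})}\le2\norm h_{L^p(B_{3\rho})}$. For smooth $v$,
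\[
\abs{\Delta_zv}\le m(z)\int_0^1\abs{\nabla v}\circ T_\theta\,\dd\theta,\qquad
\abs{\Delta_zv-j\cdot\nabla v}\le m(z)^2\int_0^1(1-\theta)\,\abs{\nabla^2v}\circ T_\theta\,\dd\theta .
\]
Take $L^p(B_{2\rho})$ norms. The general case follows by density. \qed

\subsubsection*{Proof of Proposition~\ref{interior}}
Let $\zeta\in C_c^\infty(B_{2\rho})$ equal $1$ on $B_\rho$. We use translates of a single function, so the bounds on $\zeta$ do not depend on $y$. Put $w:=\zeta v$, extended by zero, and write $\norm\cdot_p$ for the norm of $L^p(B_{2\rho})$.

Apply (E2) with $b=0$ to the balls $B_{R+3\rho}(0)\Subset B_{R+4\rho}(0)$. This gives a constant $C_0$, independent of $\eta$, $\epsilon$ and $y$, such that
\[
\norm w_{W^{2,p}(\R^n)}\le C_0\big(\norm{\tr(a\nabla^2w)}_p+\norm w_p\big)
\le C_0\big(\norm{A_\eta w}_p+\norm{b_\eta\cdot\nabla w}_p+\norm{I_\eta w}_p+\norm w_p\big).
\]
Fix $0<\eta\le\min\{\rho,\frac12\}$ with $C_0\,\omega(\eta)\le\frac12$. By Lemma~\ref{shift}, $\norm{I_\eta w}_p\le\omega(\eta)\norm w_{W^{2,p}(\R^n)}$, so this term is absorbed by the left side. Hence
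\begin{equation}\label{absorbed}
\norm v_{W^{2,p}(B_\rho)}\le\norm w_{W^{2,p}(\R^n)}\le C\big(\norm{A_\eta w}_p+\norm v_{W^{1,p}(B_{3\rho})}\big).
\end{equation}
From $\Delta_z(\zeta v)=\zeta\Delta_zv+v\Delta_z\zeta+\Delta_z\zeta\,\Delta_zv$ we get, in $B_{2\rho}$,
\[
A_\eta w=\zeta A_\eta v+vA_\eta\zeta+2\,a\nabla\zeta\cdot\nabla v+\int_{\{\epsilon<m\le\eta\}}\Delta_z\zeta\,\Delta_zv\,\dd\nu .
\]
Here $\abs{A_\eta\zeta}\le C$ and $\abs{\Delta_z\zeta}\le Cm(z)$, uniformly in $\epsilon$ and $y$. By Lemma~\ref{shift}, the integral has norm at most $C\omega(\eta)\norm{\nabla v}_{L^p(B_{3\rho})}$. Thus $\norm{A_\eta w}_p\le C(\norm{A_\eta v}_p+\norm v_{W^{1,p}(B_{3\rho})})$, and \eqref{est} follows from \eqref{absorbed}. \qed

\begin{thebibliography}{99}

\bibitem{BEM} E.~Bayraktar, T.~Emmerling, and J.-L.~Menaldi, \emph{On the impulse control of jump diffusions}, SIAM J. Control Optim., 51 (2013), pp.~2612--2637. Numbering refers to arXiv:1201.4821.

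\bibitem{BX} E.~Bayraktar and H.~Xing, \emph{Regularity of the optimal stopping problem for jump diffusions}, SIAM J. Control Optim., 50 (2012), pp.~1337--1357.

\bibitem{BL} A.~Bensoussan and J.-L.~Lions, \emph{Impulse Control and Quasi-Variational Inequalities}, Gauthier-Villars, Paris, 1984.

\bibitem{CF} L.~A.~Caffarelli and A.~Friedman, \emph{Regularity of the solution of the quasi-variational inequality for the impulse control problem}, Comm. Partial Differential Equations, 3 (1978), pp.~745--753.

\bibitem{CG} Y.-S.~A.~Chen and X.~Guo, \emph{Impulse control of multidimensional jump diffusions in finite time horizon}, SIAM J. Control Optim., 51 (2013), pp.~2638--2663.

\bibitem{DGW} M.~H.~A.~Davis, X.~Guo, and G.~Wu, \emph{Impulse control of multidimensional jump diffusions}, SIAM J. Control Optim., 48 (2010), pp.~5276--5293. Numbering refers to arXiv:0912.3297.

\bibitem{GM} M.~G.~Garroni and J.-L.~Menaldi, \emph{Second Order Elliptic Integro-Differential Problems}, Chapman \& Hall/CRC, Boca Raton, 2002.

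\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{GW} X.~Guo and G.~Wu, \emph{Smooth fit principle for impulse control of multidimensional diffusion processes}, SIAM J. Control Optim., 48 (2009), pp.~594--617.

\bibitem{I} H.~Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac., 38 (1995), pp.~101--120.

\bibitem{J} R.~Jain, \emph{The classical stochastic impulse control problem}, arXiv:1510.06317, 2015.

\bibitem{LS} H.~Lewy and G.~Stampacchia, \emph{On the smoothness of superharmonics which solve a minimum problem}, J. Analyse Math., 23 (1970), pp.~227--236.

\bibitem{M} J.-L.~Menaldi, \emph{Optimal impulse control problems for degenerate diffusions with jumps}, Acta Appl. Math., 8 (1987), pp.~165--198.

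\bibitem{OS} B.~{\O}ksendal and A.~Sulem, \emph{Applied Stochastic Control of Jump Diffusions}, Springer, Berlin, 2005.

\bibitem{S} R.~C.~Seydel, \emph{Existence and uniqueness of viscosity solutions for QVI associated with impulse control of jump-diffusions}, Stochastic Process. Appl., 119 (2009), pp.~3719--3748.

\end{thebibliography}
\end{document}
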